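\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\meas}{meas}
\newcommand{\disc}{\mathfrak D}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
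\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Two-sided omega bounds for the Piltz divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove new omega bounds of both signs for the error term in the Piltz
divisor problem over number fields. In the two residue classes where the
recent bound of Karak and Mahatab is unsigned and loses a power of
$\log\log\log x$, we reduce this loss and obtain both signs. In the other
six classes, we improve Hafner's two-sided bound throughout its range, and
we show that the expected upper bound would force the expected lower bound
in both directions. The main tool is a resonator built from the square root
of the density of a random walk on the frequencies.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}
The Piltz divisor problem concerns the number of $k$-tuples of ideals in a
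number field whose product has bounded norm. The error term in this count
is expected to oscillate equally far in both directions. The known
constructions of large values rest on positivity, and their strength
depends on the phase in the Vorono\"i formula. In this paper, we give a
construction that applies to every phase.

Fix a number field $K$ of degree $m=r_1+2r_2$ with $r_1$ real embeddings,
and a positive integer $k$. We put $d=mk$ and assume that $d\ge2$.
Write $\zeta_K(s)^k=\sum_{n\ge1}a(n)n^{-s}$, where $\zeta_K$ is the
Dedekind zeta function, and let
\begin{equation*}
 \Delta_K^{(k)}(x)=\sum_{n\le x}a(n)
 -\Res_{s=1}\left(\zeta_K(s)^k\frac{x^s}{s}\right).
\end{equation*}
The pairs $(K,k)=(\Q,2)$ and $(\Q(i),1)$ give the divisor and circle
problems. As usual, $\log_j$ is the $j$-th iterate of the logarithm.
The statements $f=\Omega_+(g)$, $f=\Omega_-(g)$ and $f=\Omega(g)$ mean that
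the upper limit of $f/g$, $-f/g$ and $|f|/g$, respectively, is positive,
and $\Omega_\pm$ stands for the first two together.
Implied constants may depend on $K$ and $k$.

The exponents in the known bounds are all values of one function.
Let $\delta_\nu$ be the density of the rational primes that lie below
exactly $\nu$ prime ideals of residue degree one in $K$. Put
\begin{equation*}
 \alpha=\frac{d+1}{2d},\qquad \eta=\frac{d-1}{2d},\qquad
 \Theta(q)=\sum_{\nu=1}^m\delta_\nu(k\nu)^q .
\end{equation*}
Since $\sum_\nu\nu\delta_\nu=1$, we have $\Theta(1)=k$. For $q>1$, define
\begin{equation}\label{eq:kappa}
 \kappa(q)=\alpha(k-1)+\eta\,\frac{\Theta(q)-\Theta(1)}{q-1},
\end{equation}
and define $\kappa(1)$ by continuity. As $\Theta$ is strictly convex,
$\kappa(q)$ is strictly increasing. We write
\begin{equation*}
 \kappa=\kappa\left(\frac{2d}{d+1}\right)=\alpha\bigl(\Theta(1/\alpha)-1\bigr),
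 \qquad W(x)=(x\log x)^\eta(\log_2x)^\kappa .
\end{equation*}
For the divisor and circle problems, Lamzouri~\cite{lam24} conjectured
that $W(x)$ is the maximal order of the error term, refining a conjecture
of Soundararajan~\cite{sound}.

Building on work of Szeg\H{o} and Walfisz~\cite{sw}, Hafner~\cite{hafner}
proved that
\begin{equation}\label{eq:hafner}
 \Delta_K^{(k)}(x)=\Omega_\pm\!\left((x\log x)^\eta(\log_2x)^{\kappa(1)}
 \exp\bigl(-C\sqrt{\log_3x}\bigr)\right)
\end{equation}
if $d\ge4$, or if $K$ is a cubic field with one real embedding.
Soundararajan~\cite{sound} for $K=\Q$, and Girstmair, K\"uhleitner,
M\"uller and Nowak~\cite{gkmn} in general, reached $W(x)$ up to a power of
$\log_3x$, in most cases without a sign. This power was improved by
Sourmelidis~\cite{sour}, Mahatab~\cite{mahatab}, and Karak and
Mahatab~\cite{km1}; see Roy, Sahoo and Vatwani~\cite{rsv} for an extension
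to Riesz sums. Lamzouri~\cite{lam26} removed it for the divisor and circle
problems, and he found the sign of the large values.

For general $K$ and $k$, the strongest result is due to Karak and
Mahatab~\cite[Theorem~1.1]{km2}. Let $\sigma=1$ if
$kr_1\equiv2,3,4\pmod8$, and let $\sigma=-1$ if $kr_1\equiv0,6,7\pmod8$.
They showed that
\begin{align}
 \sigma\Delta_K^{(k)}(x)&=\Omega_+\bigl(W(x)\bigr)
 &&\text{if }kr_1\not\equiv1,5\pmod8,\label{eq:km-signed}\\
 \Delta_K^{(k)}(x)&=\Omega\bigl(W(x)(\log_3x)^{-\frac{d+1}{4d}}\bigr)
 &&\text{if }kr_1\equiv1,5\pmod8.\label{eq:km-exceptional}
\end{align}
We strengthen both statements.

\begin{theorem}\label{thm:main}
Let $K$ be a number field of degree $m$ with $r_1$ real embeddings, let
$k\ge1$, and suppose that $d=mk\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $kr_1\equiv1,5\pmod8$, then
\begin{equation*}
 \Delta_K^{(k)}(x)=\Omega_\pm\!\left(
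 W(x)(\log_3x)^{-\frac1{2d}}(\log_4x)^{-2\eta}\right).
\end{equation*}
\item Suppose that $kr_1\not\equiv1,5\pmod8$ and $d\ge4$. Let $d^*$ be the
largest odd integer less than $d$, and put
$\kappa^*=\kappa\bigl(2d^*/(d^*+1)\bigr)$. Then, for some $C>0$,
\begin{equation*}
 \Delta_K^{(k)}(x)=\Omega_\pm\!\left((x\log x)^\eta(\log_2x)^{\kappa^*}
 \exp\bigl(-C\sqrt{\log_3x}\bigr)\right).
\end{equation*}
\item If $kr_1\not\equiv1,5\pmod8$, then
\begin{equation*}
 \Delta_K^{(k)}(x)=\Omega_\pm\bigl(W(x)\bigr)
 \qquad\text{or}\qquad
 \limsup_{x\to\infty}\frac{\sigma\Delta_K^{(k)}(x)}{W(x)}=\infty .
\end{equation*}
\end{enumerate}
\end{theorem}

Part~(i) exceeds~\eqref{eq:km-exceptional} by the factor
$(\log_3x)^{\eta/2+o(1)}$, for Galois and non-Galois fields alike, and it
holds with each sign. The exponent of the remaining loss tends to zero
with $1/d$, while in~\eqref{eq:km-exceptional} it is always larger
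than $1/4$.

Part~(ii) concerns the sign that~\eqref{eq:km-signed} leaves open.
Since $\kappa(1)<\kappa^*<\kappa$, it gains a power of $\log_2x$
over~\eqref{eq:hafner}. For $K=\Q$ and $k\to\infty$, we have
$\kappa(1)\sim\frac12k\log k$ and $\kappa\sim\frac12k^2$, whereas
$\kappa^*=\kappa-O(\log k)$.

Each alternative in part~(iii) implies~\eqref{eq:km-signed}. This part also
shows that Lamzouri's conjectured upper bound for the divisor and circle
problems implies omega bounds of the same order with both signs.

\begin{remark}\label{rem:gap}
One expects that $\Delta_K^{(k)}(x)=\Omega_\pm(W(x))$ in all cases.
We do not prove this. In particular, when $d=2$ or $d=kr_1=3$, we obtain
only the alternative in part~(iii). Remark~\ref{rem:missing} states a
Diophantine estimate that would give the full assertion.
\end{remark}

Let us outline the argument. The Vorono\"i formula leads to a trigonometric
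polynomial with frequencies $n^{1/d}$. We choose a set of indices with large
coefficients, which may contain many more than $\log T$ elements. We then
ask whether its frequencies are nearly in phase on a large subset
of $[0,2T]$. If they are not, Proposition~\ref{prop:nonrecurrent} produces
large values in every direction. If they are, we can resonate more terms
than Dirichlet's theorem would allow, and this surplus pays for part of the
cost of changing the phase (Proposition~\ref{prop:recurrent}).
The theorem follows by balancing the two cases.

Proposition~\ref{prop:nonrecurrent} is the main new step. An alternative of
this general kind, between independence and small entropy, is familiar from
Pisier's work on Sidon sets~\cite{pisier}, and the damping of unwanted terms
is in the spirit of Drury~\cite{drury}. Our proof uses a discrete form of
the entropy calculation of Bakry and \'Emery~\cite{be}. Its only Diophantine
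input is Liouville's inequality for short sums of radicals, which was
also used by Corr\'adi and K\'atai~\cite{ck}. In the second case, the kernel
of Hilbert's inequality plays the role of Lamzouri's one-sided
kernel~\cite{lam26}. The change of phase is related to the method
of~\cite{sw,hafner} and to the odd kernel of~\cite{km2}.

\subsection{Additional applications}
Several lattice, covering and spectral counts were expressed through the
coefficients $a(n)$ in~\cite[Section~5]{km2}. Theorem~\ref{thm:main} gives
new bounds for their error terms. We record some of them in
Section~\ref{sec:applications}, together with numerical values of the
exponents.

\section{A counting lemma}
\label{sec:counting}
The function $a$ is multiplicative and takes nonnegative integer values.
We use the standard estimates
\begin{equation}\label{eq:standard}
 a(p)\le d,\qquad a(n)\ll_\varepsilon n^\varepsilon,\qquad
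 \sum_{n\le x}a(n)\ll x(\log2x)^{k-1}\quad(x\ge1).
\end{equation}
We have $a(p)=k\nu$ when $p$ lies below exactly $\nu$ prime ideals of
residue degree one. Hence the Chebotarev density theorem gives
\begin{equation}\label{eq:mertens}
 \sum_{\substack{p\le y\\a(p)=k\nu}}\frac1p=\delta_\nu\log_2y+O(1).
\end{equation}
The next lemma can be deduced from~\cite[Theorem~2.1]{km2}, as in the proof
of~\cite[Proposition~2.3]{km2}. Since we need no asymptotic formula, a short
direct proof is available.

\begin{lemma}\label{lem:count}
Fix $q\ge1$ and put $\mu=q\Theta'(q)$. For all large $X$, there is a set
$\M$ of squarefree integers such that
$|\M|\asymp X(\log X)^{\Theta(q)-1}$, and every $n\in\M$ satisfies
\begin{equation*}
 a(n)^q\ge n/X,\qquad \log(n/X)=\mu\log_2X+O\bigl(\sqrt{\log_2X}\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $y=X^{1/(24d^q)}$. Form a random squarefree integer $r$ by including
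each prime $p\le y$ independently with probability $a(p)^q/(p+a(p)^q)$.
Each possible value $r$ has probability $a(r)^q/(rP)$, where
\begin{equation*}
 P=\prod_{p\le y}\left(1+\frac{a(p)^q}p\right)\asymp(\log X)^{\Theta(q)}
\end{equation*}
by~\eqref{eq:mertens}. The mean of $\log r$ is at most $2d^q\log y$, so
$r>X^{1/3}$ with probability at most $1/4$. By~\eqref{eq:mertens} again,
$q\log a(r)$ has mean $\mu\log_2X+O(1)$ and variance $O(\log_2X)$.
Chebyshev's inequality now shows that, with probability at least $1/2$,
\begin{equation}\label{eq:good-r}
 r\le X^{1/3},\qquad q\log a(r)=\mu\log_2X+O\bigl(\sqrt{\log_2X}\bigr).
\end{equation}
For each such $r$, put $Y_r=Xa(r)^q/r\in[X^{2/3},X^2]$. There are
$\gg Y_r/\log X$ primes $p\in(Y_r/2,Y_r]$ with $a(p)\ge1$.
The products $n=rp$ are squarefree and distinct, because $p>X^{1/2}$.
They satisfy $\frac12a(r)^q<n/X\le a(r)^q\le a(n)^q$, and so they have both
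required properties by~\eqref{eq:good-r}. Their number is $\gg XP/\log X$.
We discard some of them if necessary.
\end{proof}

\section{Resonance and recurrence}
\label{sec:resonance}
From now on, $T$ is sufficiently large, $L=\log T$ and $\LL=\log L$.
Let $\disc$ be the absolute value of the discriminant of $K$. We put
$\lambda_n=n^{1/d}$ and
\begin{equation*}
 f(n)=a(n)n^{-\alpha}
 \exp\left(-\pi^2\Bigl(\frac n{\disc^kL^2}\Bigr)^{2/d}\right)
 \quad(n\le L^3),
\end{equation*}
with $f(n)=0$ for $n>L^3$. For real $\varphi$, define
\begin{equation*}
 F(t)=\sum_nf(n)e^{i\lambda_nt},\qquad
 B(\varphi)=1+\max\Bigl\{0,\max_{T^{1/4}\le t\le T^3}
 \Real\bigl(e^{i\varphi}F(t)\bigr)\Bigr\}.
\end{equation*}
Note that $f(n)\asymp a(n)n^{-\alpha}$ for $n\le L^2$.
Since $2\eta<1$, it follows from~\eqref{eq:standard} that
\begin{equation}\label{eq:Fzero}
 F(0)\ll L^{2\eta}\LL^{k-1}=o(L).
\end{equation}

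Throughout this section, $\M$ is a set of $M\ge1$ squarefree integers
$n\le L^2$ with $a(n)>0$, and $S=\sum_{n\in\M}f(n)$. All estimates are
uniform in $\M$. We call $\M$ \emph{recurrent} if the set
\begin{equation*}
 \mathcal T=\Bigl\{t\in[0,2T]:\sum_{n\in\M}f(n)(1-\cos\lambda_nt)\le S/8\Bigr\}
\end{equation*}
has measure at least $T^{4/5}$.

We will need to control the integer multiples of the selected frequencies.
Let $j\in\M$ and $h\ge2$, and write $j=j_1j_2$ with $j_2=(j,h)$. Then
$a(jh^d)=a(j_1)a(j_2h^d)\ll a(j)h^{1/4}$. As $d\alpha\ge3/2$, there is a
constant $C_0$ such that
\begin{equation}\label{eq:harmonics}
 \sum_{j\in\M}\sum_{h\ge2}f(jh^d)\le C_0S.
\end{equation}

\subsection{The smoothed Vorono\"i formula}
Put $\beta=(kr_1-3)\pi/4$. The following formula is due to
Soundararajan~\cite{sound} for $K=\Q$. We quote the general case
from~\cite[Proposition~2.2]{km1}, in the form given
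in~\cite[Proposition~3.2]{km2}.

\begin{proposition}\label{prop:voronoi}
Uniformly for large $t$ and $2\le N\le(\log t)^3$, we have
\begin{multline*}
 \frac{N^{1/d}}{\sqrt\pi}\int_{\R}\Delta_K^{(k)}(t^de^{u/t})e^{-u^2N^{2/d}}\dd u
 =O\bigl(t^{d/2-3/5}N\bigr)\\
 +\frac{\disc^{1/(2m)}}{\pi\sqrt d}\,t^{(d-1)/2}
 \sum_{n\ge1}\frac{a(n)}{n^\alpha}
 \exp\left(-\pi^2\Bigl(\frac n{\disc^kN}\Bigr)^{2/d}\right)
 \cos\left(2\pi d\Bigl(\frac n{\disc^k}\Bigr)^{1/d}t+\beta\right).
\end{multline*}
\end{proposition}

\begin{lemma}\label{lem:transfer}
Let $\varsigma\in\{-1,1\}$ and $e^{i\varphi}=\varsigma e^{i\beta}$.
If $B(\varphi)\ge2$, then there is an $x$ with $\log x\asymp L$ and
$\varsigma\Delta_K^{(k)}(x)\gg x^\eta B(\varphi)$.
\end{lemma}

\begin{proof}
Choose $t$ so that the maximum defining $B(\varphi)$ is attained at
$2\pi d\,\disc^{-k/d}t$, and apply Proposition~\ref{prop:voronoi} with
$N=L^2$. The terms with $n>L^3$ contribute $o(1)$ to the series, and the
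error term is $o(t^{(d-1)/2})$. Thus $\varsigma$ times the left side is
$\gg t^{(d-1)/2}B(\varphi)$. Since $\Delta_K^{(k)}(y)\ll1+y^2$, the range
$|u|>t$ contributes $o(1)$. The Gaussian weight is a probability density, so
we may take $x=t^de^{u/t}$ for some $|u|\le t$.
\end{proof}

\subsection{Short sums of frequencies}
The frequencies may satisfy long approximate relations, about which little
is known. The Gaussian factor in the next lemma makes such relations
harmless. We write $|b|$ for the Euclidean norm of $b\in\R^{\M}$.

\begin{lemma}\label{lem:short}
Fix $A\ge d^8$, and let $s$ be uniformly distributed on $[2T^2,3T^2]$.
For $n\le L^3$, $\varphi\in\R$ and $b\in\R^{\M}$, put
\begin{equation*}
 Q_n(b)=e^{-A|b|^2}\Real\E\exp\Bigl(i(\lambda_ns+\varphi)
 -i\sum_{j\in\M}b_j\sin(\lambda_js+\varphi)\Bigr).
\end{equation*}
The following estimates hold uniformly in $n$, $\varphi$ and $b$.
\begin{enumerate}[label=(\roman*)]
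\item If $n\in\M$, then $Q_n(b)=\frac12b_ng_n(b)+O(1/L)$, where
$1-2A|b|^2\le g_n(b)\le1$.
\item If $n=jh^d$ with $j\in\M$ and $h\ge2$, then
$|Q_n(b)|\le A^{-1/2}|b_j|+O(1/L)$.
\item For all other $n$, we have $Q_n(b)=O(1/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\lfloor\LL/(4\log d)\rfloor$. A nonzero sum $\lambda$ of at most
$2w$ numbers $\pm\lambda_n$ with $n\le L^3$ is an algebraic integer of
degree at most $d^{2w}\le\sqrt L$. Its conjugates have modulus at most
$L^2$. Taking the norm gives $|\lambda|\ge L^{-2\sqrt L}\ge1/T$, and hence
$\E e^{i\lambda s}\ll1/T$.

Let $\vartheta_j$ be independent variables, uniform on $[0,2\pi]$ and
indexed by the positive integers $j$ that are free of $d$-th powers. We
define a random model by replacing $\lambda_ns$ with $h\vartheta_j$ when
$n=jh^d$. By Besicovitch's theorem~\cite{bes}, the numbers $j^{1/d}$ for
these $j$ are linearly independent over $\Q$. Therefore the mean of any
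product of at most $2w$ factors $e^{\pm i\lambda_ns}$ differs from its value
in the model by $O(1/T)$.

Write $Y=\sum_jb_j\sin(\lambda_js+\varphi)$, and let $Y^*$ be the same sum
in the model. We have $\sum_j|b_j|\le L|b|$. Thus the moments
$\E(e^{i\lambda_ns}Y^l)$ for $l<2w$, and $\E Y^l$ for $l=2w$, agree with
those of the model up to $O((L|b|)^l/T)$. Taylor's formula and Khintchine's
inequality give
\begin{equation*}
 \Bigl|e^{-iY}-\sum_{l<2w}\frac{(-iY)^l}{l!}\Bigr|\le\frac{Y^{2w}}{(2w)!},
 \qquad
 \frac{\E(Y^*)^{2w}}{(2w)!}\le\frac{|b|^{2w}}{2^ww!}.
\end{equation*}
Passing to the model therefore changes $Q_n(b)$ by
\begin{equation*}
 \ll e^{-A|b|^2}\left(\frac{|b|^{2w}}{w!}+\frac{L^{2w}e^{|b|}}T\right)
 \ll A^{-w}+\frac{L^{2w}}T\ll\frac1L .
\end{equation*}

Let $n=jh^d$ with $j$ free of $d$-th powers. In the model, the mean vanishes
if $j\notin\M$. Otherwise it equals
\begin{equation*}
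 e^{i(1-h)\varphi}J_h(b_j)\prod_{l\in\M\setminus\{j\}}J_0(b_l),
 \qquad\text{where}\quad
 J_h(x)=\frac1{2\pi}\int_0^{2\pi}e^{ih\vartheta-ix\sin\vartheta}\dd\vartheta .
\end{equation*}
For real $x$, the numbers $J_0(x)$ and $2J_1(x)/x$ lie in $[-1,1]$ and
differ from $1$ by at most $x^2$. This proves~(i). For $h\ge2$, we have
$|J_h(x)|\le x^2$, and~(ii) follows from $|x|e^{-Ax^2}\le A^{-1/2}$.
\end{proof}

\subsection{A resonator from a random walk}
We normalize the Fourier transform by
$\widehat\Psi(t)=(2\pi)^{-1/2}\int_\R\Psi(v)e^{-ivt}\dd v$.
If $\|\Psi\|_2=1$ and $\Psi'\in L^2(\R)$, then $|\widehat\Psi|^2$ is a
probability density, and
\begin{equation}\label{eq:plancherel}
 \int_\R e^{i\lambda t}|\widehat\Psi(t)|^2\dd t
 =\int_\R\Psi(v+\lambda)\overline{\Psi(v)}\dd v,\qquad
 \int_\R t^2|\widehat\Psi(t)|^2\dd t=\|\Psi'\|_2^2 .
\end{equation}
Our resonator will be a function $\widehat\Psi$ of this kind.

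\begin{proposition}\label{prop:nonrecurrent}
If $\M$ is not recurrent, then, for every real $\varphi$,
\begin{equation*}
 B(\varphi)\gg\frac S\Lambda\sqrt{\frac LM},
 \qquad\text{where}\quad\Lambda=\log\Bigl(e+\frac ML\Bigr).
\end{equation*}
\end{proposition}

\begin{proof}
Let $V$ be a random variable with density $\rho_0(v)=T/(\pi\cosh Tv)$.
For $u\ge0$, let $P_j$, $j\in\M$, be Poisson variables of mean $u$,
independent of each other and of $V$. Denote by $\rho=\rho_u$ the density of
$V+\sum_{j\in\M}P_j\lambda_j$, and put $\psi=\sqrt\rho$. Then
\begin{equation}\label{eq:heat}
 |\rho'(v)|\le T\rho(v),\qquad
 \frac{\partial\rho}{\partial u}(v)
 =\sum_{j\in\M}\bigl(\rho(v-\lambda_j)-\rho(v)\bigr).
\end{equation}
For fixed $T$, the first relation shows that $\rho(v+\lambda)/\rho(v)$ lies
between $e^{-T|\lambda|}$ and $e^{T|\lambda|}$. The second then shows that
$\rho_u/\rho_0$ is bounded when $u$ is bounded. These facts justify the
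differentiations under the integral sign below. We set
\begin{equation*}
 \ell=\Bigl\lceil\frac L{1000\Lambda}\Bigr\rceil,\qquad u_0=\frac\ell{2M}.
\end{equation*}
Then $\ell\to\infty$, and $M/\ell\le1000e^{2\Lambda}$.

\medskip\noindent\emph{Step 1: The walk is not nearly invariant.}
We claim that, for $0\le u\le u_0$,
\begin{equation}\label{eq:affinity}
 \sum_{n\in\M}f(n)\int_\R\psi(v-\lambda_n)\psi(v+\lambda_n)\dd v
 \le\frac{15}{16}S.
\end{equation}
With probability $1-o(1)$, we have $\sum_jP_j\le\ell$ and $|V|\le L/T$.
The number of vectors $(P_j)$ with sum at most $\ell$ is
\begin{equation*}
 \binom{M+\ell}\ell\le\bigl(e(1+M/\ell)\bigr)^\ell
 \le e^{11\Lambda\ell}\le T^{1/10}.
\end{equation*}
Thus there is a set $\Sigma$ of measure at most $2LT^{-9/10}$ outside which
$\rho$ has mass $o(1)$. The set $\mathcal T'=\{t:2|t|\in\mathcal T\}$ has
the same measure as $\mathcal T$, which is less than $T^{4/5}$.
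We split $\psi$ into its parts on and off $\Sigma$. The Fourier transform
of the first part is bounded by $(\meas\Sigma)^{1/2}$, and the second part
has $L^2$ norm $o(1)$. Hence
\begin{equation}\label{eq:uncertainty}
 \Bigl(\int_{\mathcal T'}|\widehat\psi(t)|^2\dd t\Bigr)^{1/2}
 \le(\meas\mathcal T'\cdot\meas\Sigma)^{1/2}+o(1)=o(1).
\end{equation}
If~\eqref{eq:affinity} were false, then by~\eqref{eq:plancherel} the
function $\sum_{n\in\M}f(n)(1-\cos2\lambda_nt)$ would have mean less than
$S/16$ with respect to $|\widehat\psi|^2$. It would therefore exceed $S/8$
on a set of mass at most $1/2$. Also $\|\psi'\|_2\le T/2$, so the set
$|t|>T$ has mass at most $1/4$. Then $\mathcal T'$ would have mass at least
$1/4$, contrary to~\eqref{eq:uncertainty}.

\medskip\noindent\emph{Step 2: The choice of $u$.}
Define vectors $\Phi(v)$ and $b^{(n)}(v)$ in $\R^{\M}$ by
\begin{equation*}
 \Phi_j(v)=\frac{\psi(v-\lambda_j)}{\psi(v)},\qquad
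 b^{(n)}(v)=\Phi(v+\lambda_n)-\Phi(v).
\end{equation*}
For $n\in\M$, let $r(v)=\rho(v)/\rho(v+\lambda_n)$ and
\begin{equation*}
 I_n(u)=\int_\R\rho(v)\log r(v)\dd v,\qquad
 D_n(u)=\int_\R\rho(v)|b^{(n)}(v)|^2\dd v .
\end{equation*}
Here $I_n(u)$ is the relative entropy of the walk shifted by $\lambda_n$
with respect to the unshifted walk. The shift amounts to replacing $P_n$ by
$P_n+1$. By the log-sum inequality, $I_n(u)$ is at most the relative
entropy of $P_n+1$ with respect to $P_n$. Thus, for $u>0$,
\begin{equation}\label{eq:entropy}
 0\le I_n(u)\le\E\log\frac{P_n+1}u\le\log\Bigl(1+\frac1u\Bigr).
\end{equation}
Write $z_j(v)=r(v+\lambda_j)/r(v)$. Using~\eqref{eq:heat} and the inequality
$z-1-\log z\ge(\sqrt z-1)^2$, we find that
\begin{align*}
 -I_n'(u)
 &=\int_\R r(v)\frac{\partial\rho}{\partial u}(v+\lambda_n)\dd v
   -\int_\R\frac{\partial\rho}{\partial u}(v)\log r(v)\dd v\\
 &=\sum_{j\in\M}\int_\R\rho(v)\bigl(z_j(v)-1-\log z_j(v)\bigr)\dd v
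 \ge\sum_{j\in\M}\int_\R\rho(v)\Bigl(\sqrt{z_j(v)}-1\Bigr)^2\dd v .
\end{align*}
In the $j$-th integral, we replace $v$ by $v-\lambda_j$. Since
\begin{equation*}
 \rho(v-\lambda_j)=\rho(v)\Phi_j(v)^2,\qquad
 \sqrt{z_j(v-\lambda_j)}=\frac{\Phi_j(v+\lambda_n)}{\Phi_j(v)},
\end{equation*}
we obtain $-I_n'(u)\ge D_n(u)$. By~\eqref{eq:entropy}, the integral of $D_n$
over $[u_0/2,u_0]$ is therefore at most $\log(1+2/u_0)\ll\Lambda$.
As $1/u_0\ll\Lambda M/L$, we can fix $u\in[u_0/2,u_0]$ such that
\begin{equation}\label{eq:energy}
 \sum_{n\in\M}f(n)D_n(u)\le C_1S\Lambda^2\frac ML,
\end{equation}
where $C_1$ is an absolute constant.

\medskip\noindent\emph{Step 3: The resonator.}
Choose the constant $A\ge d^8$ so large that $2C_0A^{-1/2}\le1/128$, and put
\begin{equation*}
 \theta=\frac1\Lambda\sqrt{\frac L{128AC_1M}} .
\end{equation*}
Let $s$ be uniform on $[2T^2,3T^2]$, and let $Z_j$, $j\in\M$, be standard
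normal variables, all these variables being independent. Define
\begin{equation*}
 y_j=\sqrt{2A}\,Z_j-\sin(\lambda_js+\varphi),\qquad
 \Psi(v)=\psi(v)\exp\Bigl(i\theta\sum_{j\in\M}y_j\Phi_j(v)\Bigr).
\end{equation*}
Then $\|\Psi\|_2=1$. We estimate
\begin{equation*}
 \mathcal I=\E\int_\R\Real\bigl(e^{i\varphi}F(s+t)\bigr)|\widehat\Psi(t)|^2\dd t
\end{equation*}
from above and from below.

By~\eqref{eq:heat}, we have $|\Phi_j'|\le T\Phi_j$. Since
$\|\psi\Phi_j\|_2=1$, this gives $\|\Psi'\|_2\le T(1+\theta\sum_j|y_j|)$,
and so $\E\|\Psi'\|_2^2\ll T^2(1+\theta^2M^2)\ll T^2L^3$.
By~\eqref{eq:plancherel}, the range $|t|>T^2$ contributes
$O(F(0)L^3T^{-2})$ to $\mathcal I$. In the remaining range, we have
$T^2\le s+t\le4T^2$. Hence
\begin{equation}\label{eq:upper}
 \mathcal I\le B(\varphi)-1+o(1).
\end{equation}

On the other hand, we may use~\eqref{eq:plancherel} and then average over
the $Z_j$. This produces the Gaussian factor of Lemma~\ref{lem:short}, and
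we get
\begin{equation}\label{eq:expansion}
 \mathcal I=\sum_nf(n)\int_\R\psi(v)\psi(v+\lambda_n)
 Q_n\bigl(\theta b^{(n)}(v)\bigr)\dd v .
\end{equation}
The integral of a product of two translates of $\psi$ is at most $1$.
Thus the terms $O(1/L)$ in Lemma~\ref{lem:short} contribute
$O(F(0)/L)=o(1)$. For the other terms, we use the identity
\begin{equation}\label{eq:identity}
 \psi(v)\psi(v+\lambda_n)b_j^{(n)}(v)
 =\psi(v)\psi(v+\lambda_n-\lambda_j)-\psi(v-\lambda_j)\psi(v+\lambda_n).
\end{equation}
The right side has $L^1$ norm at most $2$. By Lemma~\ref{lem:short}(ii)
and~\eqref{eq:harmonics}, the indices $n=jh^d$ with $j\in\M$ and $h\ge2$
therefore contribute at most $2C_0A^{-1/2}\theta S\le\theta S/128$ in
absolute value.

For $j=n\in\M$, the right side of~\eqref{eq:identity} is
$\rho(v)-\psi(v-\lambda_n)\psi(v+\lambda_n)$. We apply the lower bound for
$g_n$ to the first term and the upper bound to the second.
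By~\eqref{eq:affinity} and~\eqref{eq:energy}, the indices $n\in\M$
contribute to~\eqref{eq:expansion} at least
\begin{equation*}
 \frac\theta2\sum_{n\in\M}f(n)\Bigl(1-2A\theta^2D_n(u)
 -\int_\R\psi(v-\lambda_n)\psi(v+\lambda_n)\dd v\Bigr)
 \ge\frac{\theta S}2\Bigl(\frac1{16}-\frac1{64}\Bigr).
\end{equation*}
Altogether, $\mathcal I\ge\theta S/64-o(1)$. Comparison
with~\eqref{eq:upper} gives $B(\varphi)\ge\theta S/64$.
\end{proof}

\subsection{Recurrent sets}
If $\M$ is recurrent, we average $F$ over positive differences of points
of $\mathcal T$. The weights are chosen to make all Fourier coefficients of
the average almost real and nonnegative.

\begin{lemma}\label{lem:average}
If $\M$ is recurrent, there are numbers $\omega_n\in[0,1]$ with
$\sum_{n\in\M}f(n)\omega_n\ge S/2$ such that
$G(z)=\sum_nf(n)\omega_ne^{i\lambda_nz}$ satisfies
\begin{equation}\label{eq:sector}
 \cos\varphi\,\Real G(z)+|\sin\varphi\,\Imag G(z)|\le B(\varphi)
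 \qquad(|z|\le2,\ \Imag z\ge0)
\end{equation}
for every real $\varphi$.
\end{lemma}

\begin{proof}
Let $R=\lfloor T^{1/4}\rfloor$. Since $\meas\mathcal T>2RT^{1/2}$, we can
choose points $t_1<\dots<t_R$ in $\mathcal T$ with gaps at least $T^{1/2}$.
Choose a pair $l<j$ at random, with probability proportional to $1/(j-l)$,
and put $t=t_j-t_l$. The normalizing factor is
$\sum_{l<j}1/(j-l)\asymp RL$. For real $\lambda$, we have
\begin{equation*}
 \sum_{l<j}\frac{e^{i\lambda(t_j-t_l)}}{j-l}
 =\frac1{2\pi}\int_0^{2\pi}\log\Bigl(\frac1{1-e^{ix}}\Bigr)
 \Bigl|\sum_{j=1}^Re^{i(\lambda t_j-jx)}\Bigr|^2\dd x .
\end{equation*}
The logarithm has real part at least $-\log2$ and imaginary part at most
$\pi/2$ in absolute value. The square has mean $R$. Therefore
\begin{equation*}
 \E e^{i\lambda_nt}=\omega_n+O(1/L),\qquad\text{where}\quad
 \omega_n=\max\{0,\E\cos\lambda_nt\}.
\end{equation*}
The inequality $1-\cos(x-y)\le2(1-\cos x)+2(1-\cos y)$ and the definition of
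$\mathcal T$ show that $\sum_{n\in\M}f(n)\omega_n\ge S/2$.

For real $u$ with $|u|\le T^{1/4}$, the point $t+u$ lies in $[T^{1/4},T^3]$,
and $\E F(t+u)=G(u)+o(1)$ by~\eqref{eq:Fzero}. Hence
$\Real(e^{i\varphi}G(u))\le B(\varphi)-1+o(1)$ for these $u$.
In the closed upper half-plane, we have $|G|\le F(0)$. If $|z|\le2$ and
$\Imag z>0$, the range $|u|>T^{1/4}$ contributes $O(F(0)T^{-1/4})$ to the
Poisson integral for $G(z)$. Thus $\Real(e^{i\varphi}G(z))\le B(\varphi)$ on
the half-disc. We apply this at $z$ and at $-\bar z$, and use
$G(-\bar z)=\overline{G(z)}$.
\end{proof}

\begin{proposition}\label{prop:recurrent}
Suppose that $\M$ is recurrent and $\M\subset[e^{-H}U,U]$, where $H\ge1$ and
$U\le L^2$. Let $\varphi$ be a multiple of $\pi/4$.
\begin{enumerate}[label=(\roman*)]
\item If $\cos\varphi>0$, then $S\ll B(\varphi)$.
\item If $\cos\varphi=0$, then $S\ll HB(\varphi)$.
\item Let $\cos\varphi=-\sin(\pi\gamma/2)$ with $\gamma\in\{\frac12,1\}$,
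and suppose that $\tau=2\gamma/(d-1)<1$. Then, for every
$B\ge\max\{B(\varphi),\LL^{k-1}\}$,
\begin{equation}\label{eq:interpolation}
 S\ll B^{1-\tau}\bigl(U^\eta\LL^{k-1}\bigr)^\tau .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(i) follows from~\eqref{eq:sector} with $z=0$.

For~(ii), let $V\ge1$ and $y=V^{-1/d}$. By~\eqref{eq:sector}, we have
$|\Imag G|\le B(\varphi)$ on the disc $|z-iy|\le y$.
The Borel--Carath\'eodory inequality gives
\begin{equation*}
 \sum_{V\le n\le eV}f(n)\omega_n
 \ll\sum_nf(n)\omega_n\lambda_nye^{-\lambda_ny}=y|G'(iy)|\ll B(\varphi).
\end{equation*}
It remains to cover $\M$ by $O(H)$ intervals $[V,eV]$.

For~(iii), define $V\ge1$ by $V^\eta\LL^{k-1}=B$. Since $\tau\eta=\gamma/d$,
we must show that $S\ll B(U/V)^{\gamma/d}$. If $U\le V$, this follows from
the bound
\begin{equation}\label{eq:trivial}
 S\ll U^\eta\LL^{k-1},
\end{equation}
which is a consequence of~\eqref{eq:standard}. Suppose that $U>V$, and put
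$y=V^{-1/d}$ and $y_0=U^{-1/d}$. By~\eqref{eq:sector}, the function $G+2B$
maps the disc $|z-iy|<y$ into the open sector $|\arg w|<\pi\gamma/2$.
Thus $\Real\bigl((G+2B)^{1/\gamma}\bigr)$ is a positive harmonic function on
this disc. As $G$ is positive on the imaginary axis, Harnack's inequality
gives
\begin{equation*}
 G(iy_0)+2B\le(2y/y_0)^\gamma\bigl(G(iy)+2B\bigr).
\end{equation*}
Here $G(iy_0)\ge S/(2e)$ and $(y/y_0)^\gamma=(U/V)^{\gamma/d}$. Finally,
\eqref{eq:standard} gives
\begin{equation*}
 G(iy)\le\sum_{n\le L^3}a(n)n^{-\alpha}e^{-(n/V)^{1/d}}
 \ll V^\eta\LL^{k-1}=B. \qedhere
\end{equation*}
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varsigma\in\{-1,1\}$ and $e^{i\varphi}=\varsigma e^{i\beta}$.
By Lemma~\ref{lem:transfer}, it is enough to bound $B(\varphi)$ from below
for both choices of $\varsigma$. Put $W_T=L^\eta\LL^\kappa$, so that
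$W(x)\asymp x^\eta W_T$ when $\log x\asymp L$.

Parts~(i) and~(iii) use the same sets. For $1\le Y\le\LL$, let $\M_Y$ be
given by Lemma~\ref{lem:count} with $q=1/\alpha$ and
$X=YL\LL^{1-\Theta(q)}$. Its elements are less than $L^2$ and satisfy
$f(n)\gg X^{-\alpha}$. Thus, uniformly in $Y$,
\begin{equation}\label{eq:MY}
 M\asymp YL,\qquad S\gg Y^\eta W_T .
\end{equation}
Moreover, $\M_Y\subset[e^{-H}U,U]$, where $U=\max\M_Y$ and $H$ is a fixed
multiple of $\sqrt{\log_3T}$. If $\M_Y$ is not recurrent, then
Proposition~\ref{prop:nonrecurrent} gives
\begin{equation}\label{eq:first-alternative}
 B(\varphi)\gg\frac{Y^\eta}{\sqrt Y\log2Y}\,W_T .
\end{equation}

\medskip\noindent\emph{Case 1:} Let $kr_1\equiv1,5\pmod8$, so that
$\cos\varphi=0$. We take $Y=(H/\log H)^2$. Then
\begin{equation*}
 B(\varphi)\gg\frac{Y^\eta}H\,W_T
 =H^{-1/d}(\log H)^{-2\eta}\,W_T .
\end{equation*}
Indeed, this follows from Proposition~\ref{prop:recurrent}(ii)
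and~\eqref{eq:MY} if $\M_Y$ is recurrent, and
from~\eqref{eq:first-alternative} otherwise. Since $H\asymp\sqrt{\log_3T}$,
part~(i) follows.

\medskip\noindent\emph{Case 2:} Let $kr_1\not\equiv1,5\pmod8$ and $d\ge4$.
Since $d\equiv kr_1\pmod2$, we have $|\cos\varphi|=\sin(\pi\gamma/2)$, where
$\gamma=1/2$ for even $d$ and $\gamma=1$ for odd $d$.
Thus $d^*=d-2\gamma\ge3$. Put
\begin{equation*}
 q=\frac{2d^*}{d^*+1},\qquad \mu=q\Theta'(q),\qquad
 \tau=\frac{d-d^*}{d-1}<1,\qquad \iota=\frac1q-\alpha=\frac{d-d^*}{2dd^*}.
\end{equation*}
We have $\tau\eta=d^*\iota$, $(1-\tau)\eta=(d^*-1)/(2d)$ and
$d^*-\tau=(d^*-1)/(2\eta)$. The last identity and~\eqref{eq:kappa} give
\begin{equation}\label{eq:kappa-star}
 (d^*-\tau)\kappa^*=\frac{d^*+1}2\bigl(\Theta(q)-1\bigr)-\tau(k-1).
\end{equation}
Define the real number $\xi$ by
\begin{equation}\label{eq:xi}
 \frac\xi{2d}-\iota\mu=\frac{\Theta(q)-1}2-\kappa^* .
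\end{equation}
Let $\M$ be given by Lemma~\ref{lem:count} with this $q$ and with
$X=L\LL^\xi$. Its elements satisfy $f(n)\gg X^{-\alpha}(n/X)^\iota$.
With $\epsilon=(\log\LL)^{-1/2}$ and $U=\max\M$, we therefore have
\begin{equation*}
 M\asymp L\LL^{\xi+\Theta(q)-1},\qquad
 U=L\LL^{\xi+\mu+O(\epsilon)},\qquad
 S\ge L^\eta\LL^{\eta\xi+\Theta(q)-1+\iota\mu-O(\epsilon)} .
\end{equation*}
Let $B=L^\eta\LL^{\kappa^*-C\epsilon}$, where $C$ is a large constant, and
suppose that $B(\varphi)\le B$.

If $\M$ is not recurrent, then Proposition~\ref{prop:nonrecurrent} applies
with $\Lambda\ll\log\LL$. By~\eqref{eq:xi}, it gives
$B(\varphi)\ge L^\eta\LL^{\kappa^*-O(\epsilon)}$. This is impossible when
$C$ is large enough.

If $\M$ is recurrent, then~\eqref{eq:interpolation} holds. For
$\cos\varphi<0$, this is Proposition~\ref{prop:recurrent}(iii). For
$\cos\varphi>0$, it follows from Proposition~\ref{prop:recurrent}(i)
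and~\eqref{eq:trivial}. Comparing the exponents of $\LL$, and then
using~\eqref{eq:xi} and~\eqref{eq:kappa-star}, we get
\begin{align*}
 (1-\tau)(\kappa^*-C\epsilon)+O(\epsilon)
 &\ge\Theta(q)-1-\tau(k-1)+(d^*-1)\Bigl(\frac\xi{2d}-\iota\mu\Bigr)\\
 &=(d^*-\tau)\kappa^*-(d^*-1)\kappa^*=(1-\tau)\kappa^* .
\end{align*}
This too is impossible for large $C$. Hence $B(\varphi)>B$.
Since $\LL^\epsilon=\exp(\sqrt{\log_3T})$, part~(ii) follows.

\medskip\noindent\emph{Case 3:} Let $kr_1\not\equiv1,5\pmod8$, and suppose
that the upper limit in part~(iii) is finite. The number $\sigma$ is the
sign of $\cos\beta$. If $e^{i\varphi_0}=\sigma e^{i\beta}$, then
$\cos\varphi_0>0$, and Lemma~\ref{lem:transfer} shows that
$B(\varphi_0)\ll W_T$. By Proposition~\ref{prop:recurrent}(i)
and~\eqref{eq:MY}, the set $\M_Y$ can be recurrent only if $Y\ll1$.
We fix a sufficiently large constant $Y$. Then~\eqref{eq:first-alternative}
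gives $B(\varphi)\gg W_T$ for both choices of $\varsigma$, and part~(iii)
follows.
\end{proof}

\begin{remark}\label{rem:missing}
Suppose that, for some fixed $Y$, the set $\M_Y$ fails to be recurrent for
arbitrarily large $T$. Then~\eqref{eq:first-alternative} gives
$\Delta_K^{(k)}(x)=\Omega_\pm(W(x))$, whatever the residue of $kr_1$.
Independent phases would satisfy the inequality defining $\mathcal T$ with
probability at most $T^{-cY}$ for some $c>0$, so this hypothesis should hold
for large $Y$. We have not been able to prove it. Liouville's inequality
controls sums of about $\log_2T$ frequencies, whereas the hypothesis
involves sums of about $\log T$ frequencies.
\end{remark}

\section{Applications}
\label{sec:applications}

\subsection{Examples of number fields}
Let $K$ be a cubic field with one real embedding, and let $k=1$. Then
$\delta_1=1/2$ and $\delta_3=1/6$, and Theorem~\ref{thm:main}(i) gives
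\begin{equation}\label{eq:cubic}
 \Delta_K^{(1)}(x)=\Omega_\pm\!\left((x\log x)^{1/3}
 (\log_2x)^{(\sqrt3-1)/3}(\log_3x)^{-1/6}(\log_4x)^{-2/3}\right).
\end{equation}
The unsigned bound~\eqref{eq:km-exceptional} has $(\log_3x)^{-1/3}$ here.
For $K=\Q$, part~(i) covers all $k\ge5$ with $k\equiv1\pmod4$. When $k=5$,
it raises the exponent of $\log_3x$ from $-3/10$ to $-1/10$.

The table compares the exponents of $\log_2x$ in some cases of part~(ii),
rounded to three decimals.
\begin{center}
\begin{tabular}{lcccc}
\hline
$K$ & $k$ & $\kappa(1)$ (Hafner) & $\kappa^*$ (both signs) & $\kappa$ (sign $\sigma$)\\
\hline
Galois quartic & $1$ & $0.520$ & $0.750$ & $0.811$\\
quadratic & $2$ & $1.665$ & $2.125$ & $2.247$\\
$\Q$ & $4$ & $3.954$ & $4.875$ & $5.118$\\
$\Q$ & $6$ & $7.396$ & $11.549$ & $12.003$\\
$\Q$ & $7$ & $9.266$ & $15.395$ & $16.643$\\
\hline
\end{tabular}
\end{center}
For $K=\Q$, we have $\Theta(q)=k^q$, so $\kappa'(q)\ll k^2\log k$ on
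$[3/2,2]$ with an absolute constant. The values of $q$ defining $\kappa$ and
$\kappa^*$ differ by $O(k^{-2})$. This gives the estimate
$\kappa-\kappa^*=O(\log k)$ stated in the introduction.

\subsection{Lattice points in norm-form regions}
Let $\vartheta=\sqrt[3]2$, $\varepsilon=1+\vartheta+\vartheta^2$ and
$P=a^3+2b^3+4c^3-6abc$. Denote by $N_3(x)$ the number of $(a,b,c)\in\Z^3$
with $0<P\le x$ and $P\le(a+b\vartheta+c\vartheta^2)^3<\varepsilon^3P$.

\begin{corollary}
The difference $N_3(x)-\pi x\log\varepsilon/(3\sqrt3)$ satisfies the
two-sided bound~\eqref{eq:cubic}.
\end{corollary}

\begin{proof}
By~\cite[Corollary~5.2]{km2}, this difference equals
$\Delta_{\Q(\vartheta)}^{(1)}(x)$.
\end{proof}

\subsection{Invariant sublattices, covers and spectral counting}
Consider the full-rank sublattices of $\Z^4$ invariant under the signed
cyclic shift, counted by index. Consider also the connected unramified
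abelian covers of $y^2=x^5-1$ to which $(x,y)\mapsto(\zeta_5x,y)$ lifts,
counted by degree. By~\cite[Section~5]{km2}, these are the ideal counts for
$\Q(\zeta_8)$ and $\Q(\zeta_5)$, and that paper gives large negative values
of their error terms. By Theorem~\ref{thm:main}(ii), both error terms are
also
\begin{equation*}
 \Omega_+\!\left((x\log x)^{3/8}(\log_2x)^{3/4}
 \exp\bigl(-C\sqrt{\log_3x}\bigr)\right).
\end{equation*}
Similarly, the eigenvalue count for the tensor square of the Laplacian on
mean-zero functions on $\R^2/(2\pi\Z)^2$ has error term
$16\Delta_{\Q(i)}^{(2)}(x)$. It satisfies the same bound with $17/8$ in
place of $3/4$.

\end{document}
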